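\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\ag}{\widehat{\mathfrak g}}
\newcommand{\aW}{\widehat W}
\newcommand{\U}{\mathbf U}
\newcommand{\Uim}{\mathbf U^-_{\mathrm{im}}}
\newcommand{\Bc}{\mathbf B}
\newcommand{\Bim}{\mathbf B_{\mathrm{im}}}
\newcommand{\A}{\mathbf A_0}
\newcommand{\B}{\mathcal B}
\newcommand{\La}{\mathscr L}
\newcommand{\Par}{\mathcal P}
\newcommand{\Sch}{\mathcal S}
\newcommand{\tV}{\widetilde V}
\newcommand{\tL}{\widetilde{\mathscr L}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\tu}{\widetilde u}
\newcommand{\cl}{\operatorname{cl}}
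\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tp}{\mathrm{top}}

\title{Extremal weight modules and the Cauchy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ag$ be an untwisted affine Lie algebra. Kashiwara conjectured that
an extremal weight module of level $0$ over $\U_q(\ag)$ embeds into a
tensor product of fundamental ones, and that its global base is
described there by Schur functions. This was proved by Beck and by
Nakajima in type $ADE$, and by Beck--Nakajima in general, by means of a
crystal base of PBW type. We give a short proof which uses neither that
base, nor the braid group action, nor the Drinfeld realization. The
Schur functions come from the Cauchy identity, which we deduce from the
almost orthonormality of the global base of $\U_q(\ag)^-$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of Kashiwara's conjecture
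\cite[\S13]{Kas02} on extremal weight modules of level $0$, in the form
of \cite[Theorem~1]{Nak}. We begin with the statement, leaving the
standard notation to \S2. Let $\ag$ be the untwisted affine Lie algebra
of a simple Lie algebra $\g$, and let $\U=\U_q(\ag)$. In \cite{Nak} $\g$
is of type $ADE$, but our argument does not need this assumption.

Let $\lambda=\sum_{i\in I}m_i\varpi_i$ with $m_i\in\Z_{\ge0}$. The
extremal weight module $V(\lambda)$ has a generator $u_\lambda$, a
crystal base $(\La(\lambda),\B(\lambda))$ and a global base $\{G(b)\}$.
Choose an ordering of $I$ and put
\[
 \tV(\lambda)=\bigotimes_{i\in I}V(\varpi_i)^{\otimes m_i},\qquad
 \tL(\lambda)=\bigotimes_{i\in I}\La(\varpi_i)^{\otimes m_i},\qquad
 \tu_\lambda=\bigotimes_{i\in I}u_{\varpi_i}^{\otimes m_i}.
\]
Each tensor factor carries an automorphism $z_{i,\nu}$
($1\le\nu\le m_i$) of weight $\delta$. Let $\Par(\lambda)$ be the set of
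$I$-tuples of partitions $\rho=(\rho^{(i)})$ such that $\rho^{(i)}$ has
at most $m_i$ parts, and write
\[
 s_\rho(z)=\prod_{i\in I}s_{\rho^{(i)}}(z_{i,1},\dots,z_{i,m_i})
\]
for the product of Schur polynomials. Denote by $\tB_0(\lambda)$ the
connected component of $\tu_\lambda$ in the crystal
$\bigotimes_i\B(\varpi_i)^{\otimes m_i}$. Its elements $b$ have global
lifts $G(b)\in\tV(\lambda)$ (see \S\ref{ss:tensor}). Set
\[
 \tB(\lambda)=\{s_\rho(z)\,b\mid\rho\in\Par(\lambda),\ b\in\tB_0(\lambda)\}
 \subset\tL(\lambda)/q\tL(\lambda).
\]
Finally, let $\Phi_\lambda\colon V(\lambda)\to\tV(\lambda)$ be the
$\U$-linear map with $\Phi_\lambda(u_\lambda)=\tu_\lambda$.

\begin{MainTheorem}\label{thm:main}
\textup{(1)} The map $\Phi_\lambda$ is injective.

\textup{(2)} It sends $\La(\lambda)$ into $\tL(\lambda)$.

\textup{(3)} The induced map
$\Phi_\lambda^0\colon\La(\lambda)/q\La(\lambda)\to\tL(\lambda)/q\tL(\lambda)$
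restricts to a bijection from $\B(\lambda)$ onto $\tB(\lambda)$.

\textup{(4)} The image of the global base of $V(\lambda)$ is
$\{s_\rho(z)\,G(b)\mid\rho\in\Par(\lambda),\ b\in\tB_0(\lambda)\}$.
\end{MainTheorem}

The theorem was proved independently by Nakajima \cite{Nak} and Beck
\cite{Beck} in type $ADE$, and by Beck--Nakajima \cite{BN} for all affine
types. These proofs construct elements of $\U^-$ which act by Schur
functions. They rest on the theorem of Beck--Chari--Pressley \cite{BCP},
extended in \cite{BN}, that products of real root vectors and Schur
functions in imaginary root vectors form a crystal base. This requires
the braid group action, relations among root vectors, and the coproducts
and inner products of the imaginary ones. In \cite{BCP} the signs are
settled by Lusztig's geometric positivity theorem.

We construct no root vectors. An element $g$ of the global base of
$\U^-$ with weight in $\Z\delta$ multiplies $\tu_\lambda$ by a polynomial
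$\pi_\lambda(g)$ in the variables $y=z^{-1}$. Formal properties of the
bilinear form on $\U^-$ give
\[
 \sum_g\pi_\lambda(g)(y)\,\pi_\lambda(g)(y')
 =\prod_{i,\mu,\nu}(1-y_{i,\mu}y'_{i,\nu})^{-1}.
\]
The $\pi_\lambda(g)$ have integer coefficients, so the nonzero ones must
be the Schur polynomials up to sign. A dimension count at $q=1$ shows
that $\Phi_\lambda$ kills none of the vectors $gu_\lambda\ne0$, and an
induction on $\lambda$ fixes the signs. Kashiwara operators then carry
the result to all weights. The results on quantum groups that we quote
are stated in full below. All of them were known when the conjecture was
posed.

Several ideas are borrowed. That Schur functions arise from almost
orthonormal elements with a group-like coproduct is the idea of
\cite{BCP}. It reappears for quiver Hecke algebras in
\cite[\S23]{McN} and \cite{Mur}. Recognizing a signed base from
integrality and almost orthonormality follows \cite[\S14.2]{Lu}. The
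count at $q=1$ is the argument of Chari--Pressley \cite{CP}, based on an
identity of Garland \cite{Gar}. Extremal weight modules were used to
remove signs in \cite[\S5]{BN}, and the reduction to extremal weights is
common to \cite{Beck,Nak,BN}. What appears to be new is that matrix
coefficients of the fundamental modules can replace the imaginary root
vectors, and that no base of PBW type is then needed.

\section{Preliminaries}

\subsection{Affine Lie algebra}

Our reference is \cite{Kac}. The simple roots $\alpha_j$ and coroots
$h_j$ of $\ag$ are indexed by $\widehat I=I\sqcup\{0\}$, and those with
index in $I$ belong to $\g$. Let $\delta$ be the null root,
$c=\sum_ja_j^\vee h_j$ the central element, and
$\varpi_i=\Lambda_i-a_i^\vee\Lambda_0$ ($i\in I$) the fundamental weights
of level $0$. We write $\cl$ for reduction modulo $\delta$. We denote by
$\Delta_+$ the set of positive roots of $\g$, by $Q_+$ the monoid they
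generate, and by $Q^\vee=\bigoplus_{i\in I}\Z h_i$ the coroot lattice.
The invariant form $(\ |\ )$ is normalized so that short real roots have
square length $2$.

The Weyl groups of $\g$ and $\ag$ are $W$ and $\aW=W\ltimes Q^\vee$. The
translation $t(\xi)$ by $\xi\in Q^\vee$ acts on weights of level $0$ by
$t(\xi)\mu=\mu-\langle\xi,\mu\rangle\delta$. The positive real roots are
$\alpha+n\delta$ ($n\ge0$) and $-\alpha+n\delta$ ($n>0$), where
$\alpha\in\Delta_+$.

\subsection{Quantum affine algebra}

The algebra $\U$ is generated over $\Q(q)$ by $e_j$, $f_j$, $q^h$. We put
$q_j=q^{(\alpha_j|\alpha_j)/2}$ and $t_j=q_j^{h_j}$. (Outside type $ADE$
our $q$ is the $q_s$ of \cite{Kas02}.) The coproduct is
\[
 \Delta e_j=e_j\otimes t_j^{-1}+1\otimes e_j,\qquad
 \Delta f_j=f_j\otimes1+t_j\otimes f_j,\qquad
 \Delta q^h=q^h\otimes q^h.
\]
The subalgebra $\U'$ is generated by the $e_j$, $f_j$, $t_j^{\pm1}$, and
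$\U^-$ by the $f_j$. The $\Z[q,q^{-1}]$-form $\U_\Z$ is generated by the
divided powers and the $q^h$, and $\U^-_\Z$ by the $f_j^{(n)}$. The bar
involution fixes $e_j$, $f_j$ and inverts $q$, $q^h$. Let
$\A\subset\Q(q)$ be the ring of functions regular at $q=0$.

If $x\in\U^-$ has weight $-\beta$, we write $|x|=\beta$. For
$\beta=\sum n_j\alpha_j$ put $K_\beta=\prod t_j^{n_j}$. There is a map
$r\colon\U^-\to\U^-\otimes\U^-$, written $r(x)=\sum x'\otimes x''$ with
homogeneous terms, such that
\begin{equation}\label{eq:r}
 \Delta x=\sum x'K_{|x''|}\otimes x''.
\end{equation}
It is the map $r$ of \cite[1.2.2]{Lu} with $v=q^{-1}$. By
\cite[\S1.2]{Lu}, $\U^-$ has a nondegenerate symmetric bilinear form for
which distinct weight spaces are orthogonal, $(1,1)=1$,
$(f_j,f_j)=(1-q_j^2)^{-1}$, and
\begin{equation}\label{eq:form}
 (x_1x_2,x)=\sum(x_1,x')(x_2,x'').
\end{equation}

\subsection{Crystal base}

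The Kashiwara operators \cite{Kas91} on an integrable module will be
denoted by $\widetilde e_j$, $\widetilde f_j$. A \emph{word} means a
composite of such operators. Words commute with $\U'$-linear maps. If
$(\La,\B)$ is a crystal base, a word preserves $\La$, maps $\B$ to
$\B\sqcup\{0\}$, and is injective on the elements of $\B$ it does not
kill.

Let $\Bc$ be the global (or canonical) base of $\U^-$. We need the
following properties, valid for every symmetrizable Kac--Moody algebra
(\cite{Kas91}, \cite[Chapter~14]{Lu}).
\begin{itemize}
\item[(B1)] $\Bc$ is a $\Z[q,q^{-1}]$-base of $\U^-_\Z$ consisting of
bar-invariant weight vectors, and $1\in\Bc$.
\item[(B2)] $(g,g')\in\delta_{gg'}+q\A$ for $g,g'\in\Bc$.
\item[(B3)] Each $g\in\Bc\setminus\{1\}$ lies in $\U^-f_j$ for some
$j\in\widehat I$.
\end{itemize}
Let $\{g^\vee\}$ be the base of $\U^-$ dual to $\Bc$. Inverting the Gram
matrix on each weight space, we get
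\begin{equation}\label{eq:dual}
 (g^\vee,g'^\vee)\in\delta_{gg'}+q\A.
\end{equation}
Let $\Uim=\bigoplus_{n\ge0}\U^-_{-n\delta}$, a subalgebra of $\U^-$, and
let $\Bim=\Bc\cap\Uim$.

\subsection{Extremal vectors}

A vector $u$ of weight $\mu$ in an integrable module is \emph{extremal}
if there are vectors $S_wu$ ($w\in\aW$) with $S_1u=u$ such that, for all
$w$, $j$ and $n=\langle h_j,w\mu\rangle$,
\[
\begin{aligned}
 e_jS_wu&=0,& S_{s_jw}u&=f_j^{(n)}S_wu&&\text{if }n\ge0,\\
 f_jS_wu&=0,& S_{s_jw}u&=e_j^{(-n)}S_wu&&\text{if }n\le0.
\end{aligned}
\]
The module $V(\lambda)$ is the universal one generated by an extremal
vector $u_\lambda$ of weight $\lambda$. From now on
$\lambda=\sum m_i\varpi_i$ with $m_i\ge0$. For $M=V(\lambda)$ or
$\tV(\lambda)$ we put
\[
 M_\tp=\bigoplus_{n\in\Z}M_{\lambda+n\delta},
\]
and we call the weights $\lambda+n\delta$ \emph{top weights}. The
following results are due to Kashiwara.
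\begin{itemize}
\item[(E1)] $V(\lambda)$ has a crystal base, a bar involution with
$\overline{xu_\lambda}=\overline xu_\lambda$, and a global base, which is
a $\Z[q,q^{-1}]$-base of $V^\Z(\lambda)=\U_\Z u_\lambda$. The nonzero
vectors $gu_\lambda$ ($g\in\Bc$) are pairwise distinct members of the
global base \cite[8.2.2]{Kas94}.
\item[(E2)] For $\xi\in Q^\vee$ there is a $\U'$-linear automorphism
$D_\xi$ of $V(\lambda)$ which permutes the global base and sends
$u_\lambda$ to $S_{t(\xi)}u_\lambda$. (This is the isomorphism
$V(w\lambda)\cong V(\lambda)$ of \cite[8.2.2]{Kas94} for $w=t(\xi)$,
combined with a shift of weights by a multiple of $\delta$.)
\item[(E3)] Modulo $\delta$, the weights of $V(\lambda)$ lie in the
convex hull of $W\cl(\lambda)$ \cite[Corollary~5.2]{Kas02}. So they form
a finite subset of $\cl(\lambda)-Q_+$.
\item[(E4)] Every connected component of $\B(\lambda)$ contains an
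element of top weight. (It contains an extremal element by
\cite[9.3.3]{Kas94}, whose weight is $\aW$-conjugate to a top weight by
\cite[Theorem~5.1]{Kas02}.)
\end{itemize}

\begin{Lemma}\label{lem:exhaust}
Let $v\in V(\lambda)$. Then $D_\xi v\in\U^-u_\lambda$ whenever all
$\langle\xi,\alpha_i\rangle$ $(i\in I)$ are sufficiently large.
\end{Lemma}

\begin{proof}
The vector $e_jS_wu_\lambda$ is either $0$ or a multiple of
$f_j^kS_{s_jw}u_\lambda$ for some $k\ge0$. Hence
$\sum_w\U^-S_wu_\lambda$ is a $\U$-submodule, so it is all of
$V(\lambda)$. We may therefore assume $v=S_wu_\lambda$, and then
$D_\xi v=S_{wt(\xi)}u_\lambda$. For large $\xi$ the root
\[
 wt(\xi)(-\alpha+n\delta)=-w\alpha+(n+\langle\xi,\alpha\rangle)\delta
\]
is positive for all $\alpha\in\Delta_+$ and $n>0$. So a positive root
$\beta$ which is made negative by $wt(\xi)$ has $\cl(\beta)\in\Delta_+$,
and hence $(\beta|\lambda)\ge0$. Take a reduced expression
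$wt(\xi)=s_{j_l}\cdots s_{j_1}$. Each
$s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$ is such a root, so
$\langle h_{j_k},s_{j_{k-1}}\cdots s_{j_1}\lambda\rangle\ge0$. Thus
$S_{wt(\xi)}u_\lambda$ is obtained from $u_\lambda$ by applying divided
powers of $f_{j_1},\dots,f_{j_l}$.
\end{proof}

\subsection{Extremal weight modules and the loop algebra}

For $\rho\in\Par(\lambda)$, let $|\rho|$ be the total number of boxes.

\begin{Lemma}\label{lem:count}
\textup{(1)} The number of $g\in\Bc$ with $|g|=n\delta$ and
$gu_\lambda\ne0$ is at most the number of $\rho\in\Par(\lambda)$ with
$|\rho|=n$.

\textup{(2)} There is $g\in\Bc$ with $|g|=\delta$ and
$gu_{\varpi_i}\ne0$.
\end{Lemma}

\begin{proof}
Specialize $V^\Z(\lambda)$ at $q=1$ and extend scalars to $\C$. We obtain
a module over the loop algebra $\g[\tau,\tau^{-1}]$, where $\tau$ has
weight $-\delta$. Let $u$ be the image of $u_\lambda$. If
$\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, the $f_j$
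generate
\[
 \widehat{\mathfrak n}_-=\mathfrak n_-[\tau]\oplus\tau\mathfrak h[\tau]
 \oplus\tau\mathfrak n_+[\tau].
\]
By (B1) and (E1), the number in (1) is the dimension of the weight space
of $U(\widehat{\mathfrak n}_-)u$ of weight $\lambda-n\delta$. By (E3),
$\tau\mathfrak n_+[\tau]$ kills $u$. So the PBW theorem for the Lie
algebra $\widehat{\mathfrak n}_-$ shows that this weight space lies in
$U(\tau\mathfrak h[\tau])u$.

Identify $U(\tau\mathfrak h[\tau])$ with the tensor product over $I$ of
rings of symmetric functions, $h_i\tau^l$ being the $l$th power sum. Let
$E_{i,k}$ be the $k$th elementary symmetric function. Garland's identity
says that
\begin{equation}\label{eq:Garland}
 (k!)^{-2}(e_i\tau)^kf_i^k\,u=E_{i,k}\,u.
\end{equation}
We recall why. By the PBW theorem, $(k!)^{-2}(e_i\tau)^kf_i^k$ is
congruent to a polynomial $P$ in $h_i\tau,\dots,h_i\tau^k$ modulo the
left ideal of $U(\mathfrak{sl}_2[\tau])$ generated by the $e_i\tau^l$
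($l\ge1$). To find $P$, apply both to the product of highest weight
vectors in $\C^2[y_1]\otimes\dots\otimes\C^2[y_k]$, where $\tau$ acts on
the $\nu$th factor as $y_\nu$. There $h_i\tau^l$ acts by
$\sum_\nu y_\nu^l$, and $(k!)^{-2}(e_i\tau)^kf_i^k$ acts by
$y_1\cdots y_k$. Hence $P=E_{i,k}$.

Since $f_i^{m_i+1}u=0$, \eqref{eq:Garland} gives $E_{i,k}u=0$ for
$k>m_i$. So $U(\tau\mathfrak h[\tau])u$ is spanned by the monomials in
the $E_{i,k}$ with $k\le m_i$, applied to $u$. These monomials are
indexed by $\Par(\lambda)$, a factor $E_{i,k}$ corresponding to a column
of height $k$ in $\rho^{(i)}$. This proves (1).

Let $\lambda=\varpi_i$. The triple $(e_i\tau,h_i,f_i\tau^{-1})$ spans a
copy of $\mathfrak{sl}_2$, which acts locally finitely by (E3). The
vector $f_iu$ is nonzero and has $h_i$-weight $-1$. Hence
$(e_i\tau)f_iu\ne0$, which proves (2).
\end{proof}

\section{The structure of extremal weight modules}

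\subsection{Fundamental representations}

We use the following part of Kashiwara's description of $V(\varpi_i)$
\cite[\S5.2, Theorem~5.17]{Kas02}.
\begin{itemize}
\item[(F)] $V(\varpi_i)$ has a $\U'$-linear automorphism $z_i$ of weight
$\delta$ which permutes the global base. The weight space of weight
$\varpi_i+n\delta$ is spanned by $z_i^nu_{\varpi_i}$. The quotient of
$\B(\varpi_i)$ by $z_i$ is a simple crystal in the sense of \cite{AK}.
\end{itemize}

\begin{Lemma}\label{lem:fund}
There are elements $a_{i,n}\in\U^-_{-n\delta}$ $(i\in I,\ n\ge0)$, with
$a_{i,0}=1$, such that
\begin{align}
 xu_{\varpi_i}&=(a_{i,n},x)\,z_i^{-n}u_{\varpi_i}
 &&\text{for }x\in\U^-_{-n\delta},\label{eq:a1}\\
 (a_{i,n},a_{k,n})&\in\delta_{ik}+q\A
 &&\text{for }i,k\in I,\ n>0.\label{eq:a2}
\end{align}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:count}(2), (E1) and (F), some $g\in\Bc$ sends
$u_{\varpi_i}$ to $z_i^{-1}u_{\varpi_i}$. Then
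$g^nu_{\varpi_i}=z_i^{-n}u_{\varpi_i}$, so $\U^-_{-n\delta}$ does not
kill $u_{\varpi_i}$. By (E1) and (F) again, exactly one $g_{i,n}\in\Bc$
of weight $-n\delta$ does not kill $u_{\varpi_i}$, and it sends
$u_{\varpi_i}$ to $z_i^{-n}u_{\varpi_i}$. Thus $a_{i,n}=g_{i,n}^\vee$
satisfies \eqref{eq:a1}.

Let $n>0$. We have $f_ju_{\varpi_i}=0$ for all
$j\in\widehat I\setminus\{i\}$, so (B3) forces $g_{i,n}\in\U^-f_i$. Hence
$g_{i,n}$ kills $u_{\varpi_k}$ for $k\ne i$, and $g_{i,n}\ne g_{k,n}$.
Now \eqref{eq:a2} follows from \eqref{eq:dual}.
\end{proof}

\subsection{Tensor product modules}\label{ss:tensor}

Let $z_{i,\nu}$ act as $z_i$ on the $\nu$th copy of $V(\varpi_i)$ in
$\tV(\lambda)$. We write $R[z^\pm]$ for the ring of Laurent polynomials
in all the $z_{i,\nu}$ over a ring $R$. By (E3) and (F),
$\tV(\lambda)_\tp$ is a free $\Q(q)[z^\pm]$-module with generator
$\tu_\lambda$. Its intersections with $\tL(\lambda)$ and with
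$\bigotimes_iV^\Z(\varpi_i)^{\otimes m_i}$ are $\A[z^\pm]\tu_\lambda$ and
$\Z[q,q^{-1}][z^\pm]\tu_\lambda$. We need two more known facts.
\begin{itemize}
\item[(T1)] Every connected component of
$\bigotimes_i\B(\varpi_i)^{\otimes m_i}$ contains an element of top
weight. (By (F), the quotient by the $z_{i,\nu}$ is a tensor product of
simple crystals. Such a product is simple, and hence connected
\cite[\S1]{AK}.)
\item[(T2)] The submodule $\breve V(\lambda)=\U[z^\pm]\tu_\lambda$ has a
bar involution with $\overline{x\tu_\lambda}=\overline x\tu_\lambda$ for
$x\in\U[z^\pm]$, where $\overline{z_{i,\nu}}=z_{i,\nu}$. It has a global
base $\{G(b)\}$ indexed by $\bigotimes_i\B(\varpi_i)^{\otimes m_i}$, with
crystal lattice $\breve V(\lambda)\cap\tL(\lambda)$. The
$\Q[q,q^{-1}]$-span of this base contains $\tu_\lambda$ and is stable
under $\U_\Z[z^\pm]$ \cite[Theorem~8.5]{Kas02}.
\end{itemize}
The $G(b)$ in Theorem~\ref{thm:main}(4) are those of (T2).

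For $\xi\in Q^\vee$ put
\[
 d^\xi=\prod_{i\in I}(z_{i,1}\cdots z_{i,m_i})^{\langle\xi,\varpi_i\rangle},
 \qquad
 \Sch=\{d^\xi s_\rho(z)\mid\xi\in Q^\vee,\ \rho\in\Par(\lambda)\}.
\]
Then $\Sch$ is the set of irreducible characters of
$\prod_i\mathrm{GL}_{m_i}(\C)$. In particular it is linearly independent,
and it also consists of the $d^\xi s_\rho(z^{-1})$.

\begin{Lemma}\label{lem:det}
The vector $\tu_\lambda$ is extremal, so that $\Phi_\lambda$ is defined.
Moreover $S_{t(\xi)}\tu_\lambda=d^{-\xi}\tu_\lambda$ and
$\Phi_\lambda D_\xi=d^{-\xi}\Phi_\lambda$.
\end{Lemma}

\begin{proof}
If $e_j$ kills vectors $v$, $v'$ of $h_j$-weights $n$, $n'$, then it
kills $v\otimes v'$, and
$f_j^{(n+n')}(v\otimes v')=f_j^{(n)}v\otimes f_j^{(n')}v'$. The analogous
statement holds with $e_j$ and $f_j$ exchanged. For given $w$ and $j$ the
integers $\langle h_j,w\varpi_i\rangle$ ($i\in I$) are all $\ge0$ or all
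$\le0$, because $\cl(w^{-1}\alpha_j)\in\pm\Delta_+$. Hence $\tu_\lambda$
is extremal and $S_w$ acts on it factor by factor. By (E2) and (F),
$S_{t(\xi)}u_{\varpi_i}=z_i^{-\langle\xi,\varpi_i\rangle}u_{\varpi_i}$.
This gives the first formula. The two sides of the second are
$\U'$-linear and agree on $u_\lambda$.
\end{proof}

\subsection{A Cauchy identity}

Put $y_{i,\nu}=z_{i,\nu}^{-1}$. For $x\in\Uim$ define a Laurent
polynomial $\pi_\lambda(x)$ in the variables $y$ by
\[
 x\tu_\lambda=\pi_\lambda(x)\,\tu_\lambda.
\]
Since the $z_{i,\nu}$ commute with $\U^-$, the map $\pi_\lambda$ is an
algebra homomorphism. We introduce the formal series
\[
 a_i(\zeta)=\sum_{n\ge0}a_{i,n}\zeta^n,\qquad
 A_\lambda(y)=\prod_{i,\nu}a_i(y_{i,\nu}),
\]
where the product is taken in the order of the tensor factors.

\begin{Lemma}\label{lem:pair}
\textup{(1)} We have $\pi_\lambda(x)=(A_\lambda(y),x)$ for $x\in\Uim$. In
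particular $\pi_\lambda(x)$ is a homogeneous polynomial of degree $n$ if
$|x|=n\delta$.

\textup{(2)} Let $y'$ be a second set of variables. The series
$(A_\lambda(y),A_\lambda(y'))$ has coefficients in $\A$, and its value at
$q=0$ is
\[
 \prod_{i\in I}\prod_{\mu,\nu=1}^{m_i}(1-y_{i,\mu}y'_{i,\nu})^{-1}.
\]
\end{Lemma}

\begin{proof}
(1) We use induction on the number of tensor factors, the case of no
factors being trivial. Split off the first factor:
$\tu_\lambda=u_{\varpi_i}\otimes\tu_{\lambda'}$ and
$A_\lambda=a_i(y_{i,1})A_{\lambda'}$, where $\lambda'=\lambda-\varpi_i$.
By \eqref{eq:r},
\[
 x\tu_\lambda=\sum x'K_{|x''|}u_{\varpi_i}\otimes x''\tu_{\lambda'}.
\]
In a nonzero term, $\cl|x'|$ and $\cl|x''|$ lie in $Q_+$ by (E3). Their
sum is $0$, so $x',x''\in\Uim$. Then $K_{|x''|}$ acts trivially, as the
level is $0$. Using \eqref{eq:a1}, the induction hypothesis and
\eqref{eq:form}, we obtain
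\[
 \pi_\lambda(x)=\sum(a_i(y_{i,1}),x')\,(A_{\lambda'},x'')=(A_\lambda,x).
\]

(2) By (1), pairing with $A_\lambda(y)$ is an algebra homomorphism on
$\Uim$. So is pairing with $a_k(y'_{k,\nu})$, which is the case
$\lambda=\varpi_k$. We apply these two facts in turn, using the symmetry
of the form:
\[
 (A_\lambda(y),A_\lambda(y'))
 =\prod_{k,\nu}\bigl(A_\lambda(y),a_k(y'_{k,\nu})\bigr)
 =\prod_{k,\nu}\prod_{i,\mu}\bigl(a_i(y_{i,\mu}),a_k(y'_{k,\nu})\bigr).
\]
The factors on the right are
$\sum_n(a_{i,n},a_{k,n})(y_{i,\mu}y'_{k,\nu})^n$. By \eqref{eq:a2} they
have coefficients in $\A$, and at $q=0$ they become
$(1-y_{i,\mu}y'_{k,\nu})^{-\delta_{ik}}$.
\end{proof}

\begin{Proposition}\label{prop:Schur}
For $g\in\Bim$, the polynomial $\pi_\lambda(g)$ is either $0$ or
$\pm s_\rho(y)$ with $\rho\in\Par(\lambda)$. Each $\rho\in\Par(\lambda)$
occurs for exactly one $g$.
\end{Proposition}

\begin{proof}
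Fix a monomial in the variables $y$, and let $c_g$ be its coefficient in
$\pi_\lambda(g)$. We claim that $c_g\in\Z$. It lies in $\Z[q,q^{-1}]$,
because $\U_\Z$ preserves $\bigotimes_iV^\Z(\varpi_i)^{\otimes m_i}$. It
is bar-invariant by (B1) and (T2). By Lemma~\ref{lem:pair}(1), the
coefficient of our monomial in $A_\lambda(y)$ is the finite sum
$a=\sum_gc_gg^\vee$, and $(a,a)\in\A$ by Lemma~\ref{lem:pair}(2). Suppose
that the highest order of a pole of the $c_g$ at $q=0$ is $N>0$. By
\eqref{eq:dual}, the value of $q^{2N}(a,a)$ at $q=0$ is then a sum of
squares of integers, not all zero. This contradicts $(a,a)\in\A$. Hence
$c_g\in\Z[q]$, and bar invariance gives the claim.

Now $A_\lambda(y)=\sum_g\pi_\lambda(g)(y)\,g^\vee$. We substitute this in
Lemma~\ref{lem:pair}(2) and set $q=0$. By \eqref{eq:dual} and the Cauchy
identity \cite[I, (4.3)]{Mac},
\begin{equation}\label{eq:Cauchy}
 \sum_{g\in\Bim}\pi_\lambda(g)(y)\,\pi_\lambda(g)(y')
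 =\sum_{\rho\in\Par(\lambda)}s_\rho(y)\,s_\rho(y').
\end{equation}
Both sums are finite in each degree. The $s_\rho(y)$ can be completed to
a $\Z$-base of $\Z[y]$ by adding the monomials whose exponents do not
form an $I$-tuple of partitions. Let $C$ be the integer matrix whose rows
are the coordinates of the $\pi_\lambda(g)$ in this base. Then
\eqref{eq:Cauchy} says that the columns of $C$ indexed by the $s_\rho$
are orthonormal and that the other columns have length $0$. So the latter
vanish. Each of the former has a single nonzero entry, equal to $\pm1$,
and these entries lie in different rows.
\end{proof}

\subsection{The global base in top weights}

\begin{Proposition}\label{prop:top}
The map $\Phi_\lambda$ induces a bijection from the set of global base
vectors of top weight in $V(\lambda)$ onto
$\{\chi\,\tu_\lambda\mid\chi\in\Sch\}$.
\end{Proposition}

\begin{proof}
We first prove this up to sign. By Proposition~\ref{prop:Schur}, the
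number of $g\in\Bc$ with $|g|=n\delta$ and $g\tu_\lambda\ne0$ is exactly
the upper bound of Lemma~\ref{lem:count}(1). Hence $gu_\lambda\ne0$
implies $g\tu_\lambda\ne0$ for $g\in\Bim$. By (E1), the global base
vectors of top weight lying in $\U^-u_\lambda$ are the nonzero
$gu_\lambda$ with $g\in\Bim$. So they are sent to the vectors
$\pm s_\rho(y)\tu_\lambda$, each $\rho\in\Par(\lambda)$ occurring once.

By Lemma~\ref{lem:exhaust}, any two global base vectors of top weight are
moved into $\U^-u_\lambda$ by a common $D_\xi$. We also have
$\Phi_\lambda D_\xi=d^{-\xi}\Phi_\lambda$. It follows that each of them
is sent to $\pm\chi\tu_\lambda$ with $\chi\in\Sch$, and that distinct
vectors give distinct $\chi$. The set of $\chi$ which occur contains the
$s_\rho(y)$ and is stable under all $d^\xi$, so it is $\Sch$. Thus the
global base vectors of top weight can be labelled $G_\chi$
($\chi\in\Sch$), with
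\[
 \Phi_\lambda(G_\chi)=\epsilon_\lambda(\chi)\,\chi\,\tu_\lambda,\qquad
 \epsilon_\lambda(\chi)=\pm1,\qquad
 \epsilon_\lambda(d^\xi\chi)=\epsilon_\lambda(\chi).
\]

We show $\epsilon_\lambda=1$ by induction on $\sum m_i$. For $\lambda=0$
we have $\Sch=\{1\}$ and $G_1=u_\lambda$. Otherwise choose $i$ with
$m_i>0$. After multiplying $\chi$ by some $d^\xi$, we may assume that
$\chi=s_\rho(y)$ and that $\rho^{(i)}$ has fewer than $m_i$ parts. Then
$G_\chi=gu_\lambda$ for some $g\in\Bim$, and
$\pi_\lambda(g)=\epsilon_\lambda(\chi)s_\rho(y)$. Now set $y_{i,m_i}=0$.
Since $a_i(0)=1$, this turns $A_\lambda$ into $A_{\lambda-\varpi_i}$. So
Lemma~\ref{lem:pair}(1) gives
\[
 \pi_{\lambda-\varpi_i}(g)=\epsilon_\lambda(\chi)\,s_\rho(y)\ne0,
\]
where $s_\rho$ is taken in the remaining variables. In particular
$gu_{\lambda-\varpi_i}$ is a global base vector of top weight, and the
induction hypothesis yields $\epsilon_\lambda(\chi)=1$.
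\end{proof}

It remains to pass to the other weights. Let $M$ be $V(\lambda)$ or
$\tV(\lambda)$, with crystal base $(\La,\B)$. For $v\in M$ put
$\ord v=\sup\{N\in\Z\mid v\in q^N\La\}$. This is finite if $v\ne0$. The
weight spaces of $M$ may be infinite dimensional, and the next lemma
takes the place of Nakayama's lemma.

\begin{Lemma}\label{lem:ord}
For $v\in M_\mu$ we have $\ord v=\min_X\ord(Xv)$, where $X$ runs over the
words which change the weight $\mu$ into a top weight.
\end{Lemma}

\begin{proof}
Words preserve $\La$, so $\ord v\le\ord(Xv)$. For the converse we may
assume $\ord v=0$. Let $b\in\B$ occur in $v\bmod q\La$ with coefficient
$\kappa\ne0$. By (E4) or (T1), there is a word $X$ such that $Xb$ is an
element of $\B$ of top weight. No other element of $\B$ is sent to $Xb$.
Hence $Xb$ occurs in $Xv\bmod q\La$ with coefficient $\kappa$, and
$\ord(Xv)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
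(1), (2). The set $\Sch\subset\Z[z^\pm]$ is linearly independent over
$\Q$. So Proposition~\ref{prop:top} shows that $\Phi_\lambda$ preserves
$\ord$ on $V(\lambda)_\tp$. Since $\Phi_\lambda$ commutes with words,
Lemma~\ref{lem:ord} gives
\[
 \ord\Phi_\lambda(v)=\min_X\ord\Phi_\lambda(Xv)=\min_X\ord(Xv)=\ord v
\]
for every weight vector $v$. The lattices are direct sums of their weight
components, so $\Phi_\lambda$ preserves $\ord$ on all of $V(\lambda)$.
This proves (1) and (2). It also shows that the linear map
$\Phi_\lambda^0$ is injective.

(3) By Lemma~\ref{lem:det}, $d^\xi\tu_\lambda$ is obtained from
$\tu_\lambda$ by a word. Hence every $d^\xi$ preserves $\tB_0(\lambda)$,
and
\[
 \tB(\lambda)=\{\chi\,b\mid\chi\in\Sch,\ b\in\tB_0(\lambda)\}.
\]
Let $b_\chi\in\B(\lambda)$ be the class of $G_\chi$. By (E4),
$\B(\lambda)$ consists of the nonzero elements $Xb_\chi$, where $X$ is a
word and $\chi\in\Sch$. By Proposition~\ref{prop:top},
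\[
 \Phi_\lambda^0(Xb_\chi)=\chi\cdot X\tu_\lambda
 \quad\text{in }\tL(\lambda)/q\tL(\lambda).
\]
Here $\Phi_\lambda^0$ is injective. So is multiplication by $\chi$,
because $\tL(\lambda)/q\tL(\lambda)$ is free over $\Q[z^\pm]$. Therefore
$Xb_\chi\ne0$ if and only if $X\tu_\lambda\ne0$, that is, if and only if
$X\tu_\lambda\in\tB_0(\lambda)$. This proves (3).

(4) Let $b\in\B(\lambda)$, $\rho\in\Par(\lambda)$ and
$b_0\in\tB_0(\lambda)$ satisfy $\Phi_\lambda^0(b)=s_\rho(z)b_0$. Consider
\[
 \Phi_\lambda(G(b))-s_\rho(z)\,G(b_0)\in\breve V(\lambda).
\]
By (E1) and (T2), this vector is bar-invariant and lies in the
$\Q[q,q^{-1}]$-span of the global base of $\breve V(\lambda)$. It also
lies in $q\tL(\lambda)$. Its coordinates in the global base are thus
bar-invariant elements of $q\Q[q]$, so they vanish. By (3), every $b$ and
every pair $(\rho,b_0)$ occur in such a relation. This proves (4).
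\end{proof}

\begin{Remark}
We have not treated twisted affine algebras, for which we refer to
\cite{BN}. Nor do we reprove the applications of Theorem~\ref{thm:main}
to standard modules and bilinear forms given in \cite[\S3.4, \S4]{Nak}.
\end{Remark}

\begin{thebibliography}{Kas02}

\bibitem[AK]{AK}
T.~Akasaka and M.~Kashiwara,
\emph{Finite-dimensional representations of quantum affine algebras},
Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem[Be]{Beck}
J.~Beck,
\emph{Crystal structure of level zero extremal weight modules},
Lett. Math. Phys. \textbf{61} (2002), 221--229; arXiv:math/0205095.

\bibitem[BCP]{BCP}
J.~Beck, V.~Chari and A.~Pressley,
\emph{An algebraic characterization of the affine canonical basis},
Duke Math. J. \textbf{99} (1999), 455--487.

\bibitem[BN]{BN}
J.~Beck and H.~Nakajima,
\emph{Crystal bases and two-sided cells of quantum affine algebras},
Duke Math. J. \textbf{123} (2004), 335--402.

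\bibitem[CP]{CP}
V.~Chari and A.~Pressley,
\emph{Weyl modules for classical and quantum affine algebras},
Represent. Theory \textbf{5} (2001), 191--223.

\bibitem[Ga]{Gar}
H.~Garland,
\emph{The arithmetic theory of loop algebras},
J. Algebra \textbf{53} (1978), 480--551.

\bibitem[Kac]{Kac}
V.~G.~Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[Kas91]{Kas91}
M.~Kashiwara,
\emph{On crystal bases of the $q$-analogue of universal enveloping
algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[Kas94]{Kas94}
M.~Kashiwara,
\emph{Crystal bases of modified quantized enveloping algebra},
Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[Kas02]{Kas02}
M.~Kashiwara,
\emph{On level-zero representations of quantized affine algebras},
Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem[Lu]{Lu}
G.~Lusztig,
\emph{Introduction to quantum groups},
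Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[Mac]{Mac}
I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[McN]{McN}
P.~J.~McNamara,
\emph{Representations of Khovanov--Lauda--Rouquier algebras III:
symmetric affine type}, arXiv:1407.7304.

\bibitem[Mu]{Mur}
H.~Murata,
\emph{Quantum imaginary Schur--Weyl duality}, arXiv:2607.01026.

\bibitem[Na]{Nak}
H.~Nakajima,
\emph{Extremal weight modules of quantum affine algebras},
Adv. Stud. Pure Math. \textbf{40} (2004), 343--369; arXiv:math/0204183.

\end{thebibliography}

\end{document}
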